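\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\DL}{\textsl{DL-Lite}}
\newcommand{\LTL}{\textsl{LTL}}
\newcommand{\FOL}{\mathrm{FO}(<)}
\newcommand{\FOE}{\mathrm{FO}(<,\equiv)}
\newcommand{\FOR}{\mathrm{FO}(\mathrm{RPR})}
\newcommand{\MSO}{\mathrm{MSO}(<)}
\newcommand{\lang}{\mathcal L}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LZ}{\lang^{\Z}}
\newcommand{\A}{\mathcal A}
\newcommand{\TO}{\mathcal O}
\newcommand{\T}{\mathcal T}
\newcommand{\R}{\mathcal R}
\newcommand{\can}{\mathcal C}
\newcommand{\SA}{\mathfrak S_{\A}}
\newcommand{\ind}{\mathsf{ind}}
\newcommand{\tem}{\mathsf{tem}}
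\newcommand{\cl}{\mathsf{cl}}
\newcommand{\rod}{\boldsymbol r}
\newcommand{\nxt}{{\scriptstyle\bigcirc}}
\newcommand{\bool}{\textit{bool}}
\newcommand{\horn}{\textit{horn}}
\newcommand{\krom}{\textit{krom}}
\newcommand{\core}{\textit{core}}
\newcommand{\nm}[1]{\textsf{#1}}

\title{First-Order Rewritability of Two-Dimensional Temporal\\
Ontology-Mediated Queries by Composition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Artale, Kontchakov, Kovtunova, Ryzhikov, Wolter and Zakharyaschev identified
combinations of \DL{} with linear temporal logic \LTL{} over $(\Z,<)$ whose
ontology-mediated queries can be rewritten into $\FOL$, $\FOE$ or $\FOR$. We give
a short proof of these rewritability results, for both atomic and positive
instance queries. The only result it imports is the classical composition theorem
for labelled linear orders. In particular, nothing is assumed about the
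rewritability of one-dimensional \LTL{} queries.

The proof has three parts. A closure lemma shows that quantification over all of
$\Z$ can be simulated on the finite span of the data. One-dimensional entailment
is then defined over $\Z$ by guessing the rays on which $\Box$-formulas hold.
Finally, an induction on the query evaluates it along the branches of the
canonical model, with no analysis of the periodicity of that model. We also treat
role inclusions with $\top$ on the left, and show that in their presence one
clause of the original theorem needs a proviso.
\end{abstract}

\section{Introduction}

In ontology-based data access, a query is answered over a data instance together
with an ontology, and one hopes to compile the ontology away. An ontology-mediated
query is \emph{rewritable} into a language $\lang$ if a single $\lang$-formula,
evaluated directly over any data instance, returns its certain answers. For the
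\DL{} family, first-order rewritability is classical~\citep{CDLLR07}.
\citet{JAIR22} extended it to timestamped data and to ontologies in which the
operators of \LTL{} apply to both concepts and roles.

To see where the difficulty lies, consider the following relabelled version of
their Example~39:
\begin{equation}\label{eq:clinic}
\begin{gathered}
\nm{Booked}\sqsubseteq \nxt_F\exists\nm{treatedBy},\qquad
\nm{treatedBy}\sqsubseteq\nxt_P\nm{assignedTo},\\
\exists\nm{treatedBy}^-\sqsubseteq\nxt_F\nxt_F\nm{Reports}.
\end{gathered}
\end{equation}
A booked patient is treated the next day, by a doctor who was assigned a day
before the treatment and reports two days after it. Suppose the latest fact in the
data is $\nm{Booked}(a,n)$. Then $(a,n)$ is a certain answer to
$\exists\nm{assignedTo}.\Diamond_F\nm{Reports}$. The reason involves an unnamed
doctor and the days $n+1$ and $n+3$, whereas a rewriting can only quantify over the
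named individuals and the time span of the data.

We say that $\TO$ is an \emph{$\lang$-ontology} if it belongs to a logic listed for
$\lang$ in the middle column of Table~\ref{tab:main}; the notation is recalled in
Section~\ref{sec:prelim}. We prove the following for ontology-mediated atomic
queries (OMAQs) and positive instance queries (OMPIQs).

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}\toprule
$\lang$ & $\lang$-ontologies & those with a Horn TBox\\\midrule
$\FOL$ & $\DL^{\Box}_{\bool/\core}$, \ $\DL^{\Box}_{\bool/\horn^+}$
       & $\DL^{\Box}_{\horn/\core}$, \ $\DL^{\Box}_{\horn/\horn^+}$\\
$\FOE$ & $\DL^{\Box\nxt}_{\krom/\core}$, \ $\DL^{\Box}_{\krom/\horn}$
       & $\DL^{\Box\nxt}_{\core/\core}$, \ $\DL^{\Box}_{\core/\horn}$\\
$\FOR$ & $\DL^{\Box\nxt}_{\bool/\horn}$ & $\DL^{\Box\nxt}_{\horn/\horn}$\\
\bottomrule
\end{tabular}
\caption{Target languages and their ontologies.}\label{tab:main}
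\end{table}

\medskip\noindent\textbf{Theorem A.}
\emph{If $\TO$ is an $\lang$-ontology, then every OMAQ with $\TO$, and every OMPIQ
$(\TO,\varrho)$ with a positive temporal role $\varrho$, has an $\lang$-rewriting.}

\medskip\noindent\textbf{Theorem B.}
\emph{If $\TO$ is an $\lang$-ontology with a Horn TBox, then every OMPIQ
$(\TO,\varkappa)$ with a positive temporal concept $\varkappa$ has an
$\lang$-rewriting. For $\lang=\FOL$, this is subject to the proviso that
$\varkappa$ contains no universal role or the TBox is core.}

\medskip
Theorem~B is the central result of \citet[Theorem~41]{JAIR22}, and Theorem~A
collects their Theorems~26, 30 and~31. Together they give all the upper bounds in
Tables~3 and~4 of that article. The proviso does not appear there. A role $S$ is
\emph{universal} if the role inclusions entail $\top\sqsubseteq S$, which can only
happen if one of them has an empty left-hand side. The original syntax does allow
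such inclusions, and for them the proviso cannot be dropped:

\medskip\noindent\textbf{Theorem C.}
\emph{The OMPIQs excluded by the proviso have $\FOE$-rewritings, and some of them
have no $\FOL$-rewriting.}

\medskip
The proof consists of three steps, none of which distinguishes between the target
languages more than it must.
\begin{description}
\item[(fin)] Call a data-dependent subset of $\Z$ \emph{tame} if it is definable
within the span of the data and, outside the span, follows one of finitely many
patterns, the choice of pattern being definable too. Any set defined over $\Z$ from
tame sets is tame. After this lemma, the boundaries of the data play no further
part.
\item[(lin)] Entailment for a single individual, or a single pair, is definable over
$\Z$. A $\Box$-formula holds on a ray, everywhere or nowhere, so a first-order
quantifier can guess its extension.
\item[(tree)] An anonymous element of the canonical model is given by a sequence of
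roles and a sequence of time instants. We put the roles in the name of a formula,
make the instants its free variables, and transcribe the semantics of the query.
\end{description}

Sections~\ref{sec:tame} and~\ref{sec:systems} carry out \textbf{(fin)} and
\textbf{(lin)}. Section~\ref{sec:omaq} deduces Theorem~A, and
Section~\ref{sec:ompiq} adds \textbf{(tree)} to obtain Theorems~B and~C.

\subsection{Related Work}

The only earlier proof of Theorems~A and~B known to us is that of \citet{JAIR22}.
It rests on the one-dimensional rewritability theorems of \citet{AIJ21}, which are
obtained with partially ordered automata, unary automata and canonical models. It
then eliminates $\bot$, constructs a two-dimensional canonical model by transfinite
induction, and proves two periodicity properties of that model (Lemmas~38 and~45).
The rewriting is assembled from ten kinds of auxiliary formulas, which record which
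instants lie inside the span of the data. None of these ingredients is used here.
Later work, such as that of \citet{KRSZ23} and \citet{AGRZ25}, addresses the
different problem of deciding the rewritability or data complexity of a given query.

We do retain several ideas of \citet{JAIR22}, and prove what we need about them.
These are the unravelling of beams and rods \citep[see also][]{KRWZ20}, connecting
axioms (our links), role-monotonicity (our Lemma~\ref{lem:flat}), and formulas
indexed by sequences of roles. Tameness replaces the phantoms of \citet{AIJ21}, each
of which describes one instant outside the span. The plan of rewriting over $\Z$
first and returning to the span afterwards was used for unions of conjunctive
queries by \citet[Lemma~3]{AKWZ13}, where early forms of connecting axioms and
monotonicity also appear. It is akin to the natural--active collapse in constraint
databases~\citep{BL00}. That $\Box$-formulas change their value at most once is
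familiar from tense logic~\citep{ON80}, and our argument about binary clauses is the
usual one for 2SAT~\citep{EIS76}. What we add is the use of the composition
method~\citep{FV59,Shelah75} for \textbf{(fin)}, the direct proof of \textbf{(lin)},
and the treatment of universal roles.

\section{Temporal \DL{} Ontologies and Queries}\label{sec:prelim}

We use the definitions of \citet{JAIR22}, but write the semantics in terms of
\emph{timelines}, that is, subsets of $\Z$. Let
$X+D=\{n+d\mid n\in X,\ d\in D\}$ and $X+n=X+\{n\}$, and set
\[
\Box_FX=\{n\mid(n,\infty)\subseteq X\},\quad
\Box_PX=\{n\mid(-\infty,n)\subseteq X\},\quad
\nxt_FX=X-1,\quad \nxt_PX=X+1.
\]

A \emph{role} $S$ is a role name $P$ or its inverse $P^-$, with $(P^-)^-=P$. A
\emph{basic concept} $B$ is a concept name $A$ or $\exists S$. An \emph{inclusion}
is an expression
\begin{equation}\label{eq:incl}
\vartheta_1\sqcap\dots\sqcap\vartheta_k\ \sqsubseteq\
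\vartheta_{k+1}\sqcup\dots\sqcup\vartheta_{k+m},\qquad k,m\ge0,
\end{equation}
in which the \emph{terms} $\vartheta_i$ are all basic concepts or all roles, each
prefixed by a possibly empty string of the four operators above. An empty left-hand
side is written $\top$ and an empty right-hand side $\bot$. Every inclusion is
\bool{}. It is \horn{} if $m\le1$, \krom{} if $k+m\le2$, \core{} if both hold, and
$\horn^+$ if it is \horn{} and has no temporal operator on the left. A
$\DL^{o}_{c/r}$ \emph{ontology} $\TO=\T\cup\R$ consists of a finite set $\T$ of
concept inclusions of shape $c$ (the \emph{TBox}) and a finite set $\R$ of role
inclusions of shape $r$. It may use only the operators listed in~$o$.

\emph{Positive temporal roles} $\varrho$ are built from roles by $\sqcap$, $\sqcup$,
the four operators above, $\Diamond_F$, $\Diamond_P$, `until' and `since'.
\emph{Positive temporal concepts} $\varkappa$ are built from $\top$ and concept names
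by the same connectives and by $\exists S.\varkappa$, where $\exists S.\top$ is
$\exists S$. All we need to know about the connectives is that they denote monotone
operations on timelines that are first-order definable in $(\Z,<)$.

An \emph{interpretation} has a non-empty domain and maps the individual names to
elements of it, not necessarily injectively. It assigns a timeline $A[u]$ to each
concept name $A$ and element $u$, and a timeline $P[u,v]$ to each role name $P$ and
pair $(u,v)$. The connectives act on these timelines, with $\top$, $\bot$, $\sqcap$,
$\sqcup$ read as $\Z$, $\emptyset$, $\cap$, $\cup$, and
\[
P^-[u,v]=P[v,u],\qquad
(\exists S.\varkappa)[u]=\textstyle\bigcup_v\bigl(S[u,v]\cap\varkappa[v]\bigr).
\]
It is a \emph{model} of $\TO$ if each inclusion holds, as an inclusion of timelines,
at every element or pair. An \emph{ABox} $\A$ is a finite set of facts $A(a,n)$ and
$P(a,b,n)$, which state that $n\in A[a]$ and $n\in P[a,b]$. We identify $P^-(b,a,n)$
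with $P(a,b,n)$. The individual names of $\A$ form the set $\ind(\A)$. Its least
timestamp is taken to be $0$, its greatest is $\max\A$, and $\tem(\A)=[0,\max\A]$.

An \emph{OMPIQ} is a pair $(\TO,\varkappa)$ or $(\TO,\varrho)$. It is an \emph{OMAQ}
if $\varkappa$ is a basic concept or $\varrho$ is a role. A pair
$(a,n)\in\ind(\A)\times\tem(\A)$ is a \emph{certain answer} to $(\TO,\varkappa)$ over
$\A$ if $n\in\varkappa[a]$ in all models of $(\TO,\A)$. Certain answers $(a,b,n)$ to
$(\TO,\varrho)$ are defined likewise.

An \emph{$\lang$-rewriting} of an OMPIQ is a constant-free $\lang$-formula that, for
every $\A$, holds of such a tuple in the structure $\SA$ just in case the tuple is a
certain answer. Here $\SA$ consists of $(\tem(\A),<)$ and the facts of $\A$, with the
individuals coded by elements of $\tem(\A)$. We count unused codes as further members
of $\ind(\A)$ about which nothing is asserted, which does not affect the answers for
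the other individuals. The language $\FOL$ is first-order logic over $\SA$, and
$\FOE$ adds the predicates $t\equiv0\pmod p$. The language $\FOR$ extends $\FOL$ with
simultaneous recursive definitions
\[
Q_i(\bar z,u)\ \equiv\
\Theta_i\bigl(\bar z,u,Q_1(\bar z,u-1),\dots,Q_k(\bar z,u-1)\bigr),
\qquad 1\le i\le k,
\]
where the $\Theta_i$ are $\FOR$-formulas and all $Q_i(\bar z,-1)$ are false.

\section{From $\Z$ to the Active Domain}\label{sec:tame}

To each target language $\lang$ we attach a logic $\LZ$ that speaks about $(\Z,<)$
with unary predicates. For $\lang=\FOL$ and $\lang=\FOE$, it is first-order logic
with the same built-in relations. For $\lang=\FOR$, it is monadic second-order logic
$\MSO$.

Fix one of the logics $\FOL$ and $\MSO$, finitely many unary predicates
(\emph{labels}), and a number~$q$. The \emph{$q$-type} of a labelled linear order is
the set of sentences of quantifier rank at most $q$ that are true in it. We use the
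following standard result~\citep{FV59,Shelah75}; see \citet{Thomas97} for an
exposition.

\begin{theorem}[composition]\label{thm:comp}
There are finitely many $q$-types, and each is defined by a single sentence. The
$q$-type of the concatenation of two labelled linear orders is determined by the
$q$-types $\tau$ and $\tau'$ of the two orders. We denote it by $\tau+\tau'$.
\end{theorem}

A \emph{family} $F(\bar x)$ assigns a timeline $F(\bar a)$ to every ABox $\A$ from
some fixed class and every tuple $\bar a$ in $\ind(\A)$ of the length of $\bar x$. The
\emph{exterior} of a timeline $X$, relative to $\A$, is the pair of sets
\[
\{j>0\mid -j\in X\}\qquad\text{and}\qquad\{j>0\mid\max\A+j\in X\}.
\]

\begin{definition}
A family $F(\bar x)$ is \emph{tame} (for $\lang$) if
\begin{itemize}
\item[(t1)] some $\lang$-formula $\varphi(\bar x,t)$ defines $F(\bar a)\cap\tem(\A)$ in
$\SA$, for all $\A$ and $\bar a$;
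\item[(t2)] the timelines $F(\bar a)$ have only finitely many exteriors as $\A$ and
$\bar a$ vary and, for each of these exteriors $e$, some $\lang$-formula
$\psi_e(\bar x)$ says in $\SA$ that $F(\bar a)$ has exterior $e$.
\end{itemize}
\end{definition}

The \emph{data families} $\{n\mid A(x,n)\in\A\}$ and $\{n\mid S(x,y,n)\in\A\}$ are tame,
as their exteriors are empty. Renaming arguments or adding dummy ones preserves
tameness.

\begin{lemma}\label{lem:tame}
$(i)$ If $F(\bar x,y)$ is tame, then so is $\bigcup_yF(\bar x,y)$.

$(ii)$ Let $\theta(t)$ be an $\LZ$-formula whose unary predicates are interpreted by
tame families $F_1(\bar x),\dots,F_k(\bar x)$. Then the family
$\{n\in\Z\mid\theta(n)\}$ is tame.
\end{lemma}

\begin{proof}
$(i)$ For (t1), take $\exists y\,\varphi$. The exterior of the union is the
componentwise union of those $e$ for which $\exists y\,\psi_e$ holds, which gives (t2).

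$(ii)$ Suppose first that $\lang$ is $\FOL$ or $\FOR$. Regard $t$ as one more label,
which marks a single point, so that $\theta$ becomes a sentence of some rank $q$. Cut
the labelled order $(\Z,<,F_1(\bar a),\dots,F_k(\bar a))$ into three parts: the points
below $0$, the \emph{window} $\tem(\A)$, and the points above $\max\A$.

For each $q$-type $\tau$, an $\lang$-formula can say that the window marked at $t$ has
type~$\tau$. For $\FOL$, take the sentence defining $\tau$ and substitute for the labels
the formulas $\varphi_i(\bar x,u)$ from (t1) and $u=t$. For $\FOR$, let $c$ range over
the sets of labels, let $\tau_c$ be the type of a single point labelled $c$, and let
$\mathit{lab}_c$ be the Boolean combination of the $\varphi_i(\bar x,u)$ and $u=t$ which
says that $u$ is labelled $c$. The recursion
\[
Q_\tau(\bar x,t,u)\ \equiv\
\bigvee_{\tau_c=\tau}\bigl(\neg\exists u'\,(u'<u)\land\mathit{lab}_c\bigr)\ \lor
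\bigvee_{\tau'+\tau_c=\tau}\bigl(Q_{\tau'}(\bar x,t,u-1)\land\mathit{lab}_c\bigr)
\]
computes the type of $[0,u]$, and we evaluate it at the last point. The type of the
unmarked window is definable in the same way.

By (t2), we can split into finitely many $\lang$-definable cases according to the
exteriors of the~$F_i$. Within one case, the two outer parts are fixed up to
isomorphism. Now apply Theorem~\ref{thm:comp}. For $n$ in the window, the truth of
$\theta(n)$ depends only on the type of the window marked at $n$, which gives (t1). The
truth values of $\theta(-j)$ and $\theta(\max\A+j)$ depend only on $j$ and the type of
the unmarked window. So the exterior of the new timeline is a function of that type,
which gives (t2).

For $\lang=\FOE$, the constant family $p\Z$ is tame, because its exterior is determined
by $\max\A\bmod p$. We can therefore count the congruence predicates of $\theta$ among
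the $F_i$ and argue as for $\FOL$.
\end{proof}

If $\theta$ is a sentence, the family in $(ii)$ takes only the values $\Z$ and
$\emptyset$. So the truth of $\theta$ is then expressed by an $\lang$-formula in
$\bar x$.

\section{Definability in One Dimension}\label{sec:systems}

A timeline $D$ is \emph{$p$-periodic} if it does not distinguish between numbers that
are congruent modulo $p$ and are both $\ge p$ or both $\le-p$. It is \emph{periodic} if
this holds for some $p\ge1$, and hence for all multiples of that $p$. For periodic $D$,
the relation $t-s\in D$ is clearly definable over $\Z$ in both $\FOE$ and $\MSO$. A
\emph{ray} is a set $[m,\infty)$ or $(-\infty,m]$. A timeline is \emph{flat} if it is a
possibly empty union of sets each of which is a ray or $\{0\}$. Two rays always
suffice, and flat timelines are periodic.

\begin{lemma}\label{lem:periodic}
An $\MSO$-formula with no predicates and no free variables other than $s$ and $t$
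defines on $\Z$ a relation $t-s\in D$ with $D$ periodic.
\end{lemma}

\begin{proof}
The relation is invariant under shifts, so it has the form $t-s\in D$. By
Theorem~\ref{thm:comp}, for $s<t$ it depends only on the $q$-type of the $t-s-1$
unlabelled points between $s$ and $t$, for a suitable $q$. The type of $n+1$ such points
is a function of the type of $n$ points, so these types eventually repeat periodically.
The case $t<s$ is symmetric.
\end{proof}

A \emph{system} $\Pi$ has finitely many variables ranging over timelines. It consists of
finitely many inclusions~\eqref{eq:incl} between terms over these variables and finitely
many \emph{links} $X+D\subseteq X'$, where $X,X'$ are variables and $D$ is a fixed
periodic timeline. A \emph{valuation} $\sigma$ assigns timelines to the variables, and we
identify it with the set of atoms $X(n)$ such that $n\in\sigma(X)$. If $\sigma$ is a
solution of $\Pi$, then so is each shift $\sigma+n$.

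Let $\cl_\Pi(\gamma)$ be the intersection of all solutions containing the valuation
$\gamma$, or the set of all atoms if there are none. The four temporal operators commute
with intersections. Hence, if all inclusions are Horn and some solution contains
$\gamma$, then $\cl_\Pi(\gamma)$ is the least such solution.

We call $\Pi$ an \emph{$\FOL$-system} if it has no $\nxt$-operators and all its links have
flat $D$. An \emph{$\FOE$-system} is an $\FOL$-system or a system whose inclusions are all
Krom. Every system is an \emph{$\FOR$-system}. A set $\Gamma$ of \emph{literals} $X(n)$
and $\neg X(n)$ is represented by two unary predicates on $\Z$ for each variable $X$.

\begin{lemma}\label{lem:sat}
For every $\lang$-system $\Pi$, there is an $\LZ$-sentence that holds of a set $\Gamma$ of
literals iff some solution of $\Pi$ satisfies $\Gamma$.
\end{lemma}

\begin{proof}
In $\MSO$, we just quantify over the solution. In the first-order cases, we begin by
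giving each compound term its own variable. The inclusions then become propositional
clauses of the same length. An equation $X=X'+d$ for a $\nxt$-operator becomes the two
links $X'+\{d\}\subseteq X$ and $X+\{-d\}\subseteq X'$. There remain equations
$X=\Box_FX'$ and their past-time counterparts, which are treated symmetrically.

The value of $\Box_FX'$ is upward closed, so it is $\Z$, $[s,\infty)$ or $\emptyset$. We
\emph{guess} it, by a disjunction and a quantifier $\exists s$, and add the literals
describing this value of $X$ to $\Gamma$. The equation then says, respectively, that
\[
X'=\Z;\qquad (s,\infty)\subseteq X'\text{ and }s\notin X';\qquad
n\notin X'\text{ for infinitely many }n>0.
\]
The first two conditions are again sets of literals, which we add to $\Gamma$. The third
is a \emph{demand}: a pair $(X',E)$ asking that $\neg X'(n)$ hold for infinitely many
$n\in E$. For now, $E$ is the set of positive or of negative integers. Note that
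`infinitely many' means `unboundedly many' here, and so is first-order.

The enlarged $\Gamma$ is $\FOL$-definable from the given one and the guessed points. For
each of the finitely many disjuncts, it remains to express that the clauses and links
have a solution that satisfies $\Gamma$ and meets the demands.

\smallskip\noindent\emph{Case 1: $\Pi$ is an $\FOL$-system.} Split the links so that each
$D$ is $\{0\}$ or a ray. A link with $D=\{0\}$ is a clause. A link
$X+[m,\infty)\subseteq X'$ holds iff $X\subseteq V$ and $V+m\subseteq X'$ for some upward
closed $V$. We guess $V$ and replace the link by literals, and treat the rays
$(-\infty,m]$ likewise.

Now no clause connects different instants. Let $\mathit{ok}(t)$ say that the clauses and
$\Gamma$ can be satisfied at the instant $t$, and let $\mathit{ok}_X(t)$ say that this can
be done with $X$ false. Both are Boolean combinations of the formulas defining $\Gamma$.
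We require that $\mathit{ok}(t)$ hold for all $t$ and that, for each demand $(X,E)$,
$\mathit{ok}_X(t)$ hold for infinitely many $t\in E$. This is clearly necessary. It is
sufficient because finitely many infinite sets have pairwise disjoint infinite subsets,
so different demands can be met at different instants.

\smallskip\noindent\emph{Case 2: all inclusions are Krom.} The clauses and links amount to
a shift-invariant set $\Phi$ of clauses over the atoms $X(n)$, each with at most two
literals. Say that two literals, possibly equal, \emph{conflict} if no model of $\Phi$
satisfies both. We claim that
\begin{equation}\label{eq:2sat}
\text{if $\Phi$ has a model, then every conflict-free set of literals holds in some model
of $\Phi$.}
\end{equation}
Indeed, let $\Lambda$ consist of the literals that follow from $\Phi$ and a single member
of the set. It contains no complementary pair. Take a model of $\Phi$ and modify it to make
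$\Lambda$ true. If the negation of one literal of a clause $\ell\lor\ell'$ is in $\Lambda$,
then the other literal is in $\Lambda$. Otherwise, the literal that was true stays true.
This proves~\eqref{eq:2sat}.

Conflict is $\MSO$-definable. So, by Lemma~\ref{lem:periodic}, there is $p$ such that, for
any two signed variables $\ell$ and $\ell'$, the conflict of $\ell(s)$ with $\ell'(t)$ is a
$p$-periodic condition on $t-s$. In particular, it is $\FOE$-definable. A demand is met iff
it is met within some residue class modulo $p$. By a further guess, we may thus assume that
each $E$ is the positive or the negative half of such a class. We require that
\begin{itemize}
\item[(a)] some model of $\Phi$ meets all the demands;
\item[(b)] $\Gamma$ is conflict-free;
\item[(c)] for each demand $(X,E)$, there are infinitely many $n\in E$ such that $\neg X(n)$
conflicts with no member of $\Gamma$.
\end{itemize}
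Condition (a) is a constant in each disjunct, and (b) and (c) are expressible in $\FOE$. All
three are necessary.

Conversely, suppose they hold. Serving the demands in rotation, pick for each of them
infinitely many literals as in (c), so that all the picked instants are at least $p$ apart.
By (a) and shift-invariance, no picked literal conflicts with itself. Let $\neg X(n)$ and
$\neg X'(n')$, with $n<n'$, be picked for $(X,E)$ and $(X',E')$. The model in (a) satisfies
$\neg X(m)$ and $\neg X'(m')$ for some $m\in E$ and $m'\in E'$ with $m'-m\ge p$. (If $E$ is
negative, take $m$ small. Otherwise $E'$ is positive too, and we take $m'$ large.) As $m'-m$
and $n'-n$ are congruent modulo $p$ and both at least $p$, the two picked literals do not
conflict. It remains to apply~\eqref{eq:2sat} to $\Gamma$ together with the picked literals.
\end{proof}

\begin{corollary}\label{cor:cl}
Let $\Pi$ be an $\lang$-system. The relation $X(t)\in\cl_\Pi(\gamma)$ is $\LZ$-definable from
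$\gamma$. If $D$ is one of the timelines of $\cl_\Pi(\{X'(0)\})$, then $D$ is periodic and
$t-s\in D$ is $\LZ$-definable.
\end{corollary}

\begin{proof}
We have $X(t)\in\cl_\Pi(\gamma)$ iff no solution satisfies $\gamma\cup\{\neg X(t)\}$. To define
$t-s\in D$, take $\gamma=\{X'(s)\}$. This can always be done in $\MSO$, so
Lemma~\ref{lem:periodic} applies.
\end{proof}

For the target $\FOL$, we also need to know when such timelines $D$ are flat.

\begin{lemma}\label{lem:flat}
Let $\Pi$ be an $\FOL$-system that has only core inclusions, or has only $\horn^+$ inclusions
and no links. Then all timelines of $\sigma=\cl_\Pi(\{X(0)\})$ are flat.
\end{lemma}

\begin{proof}
We may assume that $\sigma$ is a solution, since otherwise its timelines all equal $\Z$. In the
first case, let $\mathfrak F$ be the class of flat timelines. In the second, let it consist of
the unions of sets each of which is $\{0\}$ or a ray not containing $0$. In both cases,
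$\mathfrak F$ contains $\{0\}$ and $\Z$ and is closed under arbitrary unions and under adding
$[1,\infty)$ or $(-\infty,-1]$. Obtain $\sigma^\circ$ by shrinking each timeline of $\sigma$ to
its largest subset in $\mathfrak F$. As $X(0)\in\sigma^\circ\subseteq\sigma$, it suffices to show
that $\sigma^\circ$ is a solution.

If $Y\in\mathfrak F$ and $Y\subseteq\sigma(\vartheta)$, then
$Y\subseteq\sigma^\circ(\vartheta)$. This follows by induction on the term $\vartheta$, because
$Y\subseteq\Box_FY'$ iff $Y+[1,\infty)\subseteq Y'$, and similarly for $\Box_P$. Inclusions with
$\bot$ on the right survive shrinking. So we need only check that the left-hand side of any other
inclusion or link has its $\sigma^\circ$-value in $\mathfrak F$. In the first case, this value is
$\Z$, the value of a variable or of a $\Box$-term, or a sum of two flat sets, and all of these are
flat. In the second case, it is a finite intersection of members of $\mathfrak F$, which is again
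in $\mathfrak F$.
\end{proof}

\section{Rewriting OMAQs by Projection}\label{sec:omaq}

From now on, we fix an OMPIQ with an $\lang$-ontology $\TO=\T\cup\R$ and disregard the concept and
role names that do not occur in it. We assume that $\TO$ has a model, for otherwise `true' is a
rewriting. We also add to $\R$, for each of its inclusions, the equivalent one in which all roles
are inverted.

Regard $\R$ as a system whose variables are the roles, and $\T$ as a system whose variables are the
basic concepts. In an interpretation, the \emph{rod} of a pair $(u,v)$ is the valuation
$S\mapsto S[u,v]$, and the \emph{beam} of $u$ is the valuation $B\mapsto B[u]$. The interpretation is
a model of $\TO$ iff all rods solve $\R$ and all beams solve $\T$. The rod of $(v,u)$ is the
\emph{inverse} $S\mapsto\rod(S^-)$ of the rod $\rod$ of $(u,v)$. Inversion preserves solutions of
$\R$, and so commutes with $\cl_\R$.

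Call a role $S$ \emph{live} if $S[u,v]\ne\emptyset$ for some pair in some model of $\TO$. Then $S^-$ is
live too and, by shifting the model, we can arrange that $0\in S[u,v]$. Since $\R$ is Horn,
\[
\rod_\emptyset=\cl_\R(\emptyset)\qquad\text{and}\qquad
\rod_S=\cl_\R(\{S(0)\}),\ \text{ for live }S,
\]
are solutions of $\R$. Let $\Pi$ be the system consisting of $\T$, the inclusions
$\exists S\sqsubseteq\bot$ for all $S$ that are not live, and the links
\begin{equation}\label{eq:links}
\exists S+\rod_S(S')\ \subseteq\ \exists S',\qquad\text{for all live $S$ and all $S'$}.
\end{equation}
The sets $\rod_S(S')$ are periodic by Corollary~\ref{cor:cl}. If $\lang=\FOL$, they are flat by
Lemma~\ref{lem:flat}. So Table~\ref{tab:main} shows that
\begin{equation}\label{eq:systems}
\text{$\R$ is a Horn $\lang$-system and $\Pi$ is an $\lang$-system.}
\end{equation}
This is the only use we make of the table. For an ABox $\A$ and $a,b\in\ind(\A)$, put
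\begin{gather*}
\rod_{a,b}=\cl_\R\bigl(\{S(n)\mid S(a,b,n)\in\A\}\bigr),\\
\gamma_a(A)=\{n\mid A(a,n)\in\A\},\qquad
\gamma_a(\exists S)=\textstyle\bigcup_b\rod_{a,b}(S).
\end{gather*}

\begin{lemma}\label{lem:sound}
In a model of $\TO$, every beam solves $\Pi$. In a model of $(\TO,\A)$, the rod of $(a,b)$ contains
$\rod_{a,b}$ and the beam of $a$ contains $\gamma_a$.
\end{lemma}

\begin{proof}
If $n\in(\exists S)[u]$, then $S$ is live and $n\in S[u,v]$ for some $v$. The rod of $(u,v)$ solves $\R$,
so it contains $\rod_S+n$. This gives~\eqref{eq:links}. The second claim is immediate from the
definitions.
\end{proof}

For the converse, suppose that all $\rod_{a,b}$ solve $\R$, and that we are given solutions
$\beta_a\supseteq\gamma_a$ of $\Pi$ for all $a\in\ind(\A)$. For each live $S$, choose a solution $\beta_S$
of $\Pi$ containing $\exists S^-(0)$; there is one by Lemma~\ref{lem:sound}. The \emph{unravelling} of
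these solutions has words $aS_1^{n_1}\dots S_l^{n_l}$ as its elements. It starts with the $a\in\ind(\A)$.
Whenever $w$ is an element and $n\in\beta_w(\exists S)$, so that $S$ is live, we add the \emph{child}
$wS^n$ and put $\beta_{wS^n}=\beta_S+n$. We set $A[w]=\beta_w(A)$ and prescribe the rods
\begin{equation}\label{eq:rods}
\rod_{a,b}\ \text{ for }(a,b),\qquad
\rod_S+n\ \text{ for }(w,wS^n),\qquad
\rod_{S^-}+n\ \text{ for }(wS^n,w),
\end{equation}
and $\rod_\emptyset$ for all other pairs. Opposite pairs receive inverse rods, so this defines an
interpretation.

\begin{lemma}\label{lem:unravel}
The unravelling is a model of $(\TO,\A)$ in which every element $w$ has the beam $\beta_w$.
\end{lemma}

\begin{proof}
It satisfies $\A$ and $\R$ by construction. As $\beta_w$ solves $\T$, it remains to show that
$(\exists S')[w]=\beta_w(\exists S')$. The children of $w$ give `$\supseteq$'. For `$\subseteq$', we check
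that $S'[w,v]\subseteq\beta_w(\exists S')$ for every $v$. If $w,v\in\ind(\A)$, this holds because
$\gamma_w\subseteq\beta_w$. If $v=wS^n$, it follows from $n\in\beta_w(\exists S)$ and~\eqref{eq:links}. If
$w=vS^n$, it follows from $n\in\beta_w(\exists S^-)$ and~\eqref{eq:links}. Any other pair has the rod
$\rod_\emptyset$, which is contained in a rod already considered, namely $\rod_{w,w}$ or the rod from $w$ to
its parent.
\end{proof}

\begin{proof}[Proof of Theorem A]
By~\eqref{eq:systems}, Corollary~\ref{cor:cl} and Lemma~\ref{lem:tame}, the families
\begin{equation}\label{eq:families}
\rod_{x,y}(S),\qquad \gamma_x(B),\qquad \cl_\Pi(\gamma_x)(B)
\end{equation}
are tame, in this order. So is the value $\rod_{x,y}(\varrho)$ of any positive temporal role.

By Lemmas~\ref{lem:sound} and~\ref{lem:unravel}, $(\TO,\A)$ has a model iff the facts about each pair $(a,b)$
extend to a solution of $\R$ and each $\gamma_a$ extends to a solution of $\Pi$. So
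Lemmas~\ref{lem:sat} and~\ref{lem:tame} give an $\lang$-sentence $\chi$ that holds in $\SA$ iff $(\TO,\A)$ has
no model.

Suppose there is a model. By Lemmas~\ref{lem:sound} and~\ref{lem:unravel}, the possible beams of $a$ are exactly
the solutions of $\Pi$ containing $\gamma_a$, and the least possible rod of $(a,b)$ is $\rod_{a,b}$. Hence $(a,n)$
is a certain answer to $(\TO,B)$ iff $n\in\cl_\Pi(\gamma_a)(B)$. By monotonicity, $(a,b,n)$ is a certain answer to
$(\TO,\varrho)$ iff $n\in\rod_{a,b}(\varrho)$. In either case $\chi\lor\varphi$ is a rewriting, where $\varphi$ is
the formula given by (t1).
\end{proof}

\section{Rewriting Horn OMPIQs}\label{sec:ompiq}

Now let $\T$, and hence $\Pi$, be Horn. Having $\chi$ at our disposal, we let $\A$ range only over the ABoxes for
which $(\TO,\A)$ has a model.

\subsection{Canonical Models}

The \emph{canonical model} $\can$ is the unravelling of the least solutions
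\[
\beta_a=\cl_\Pi(\gamma_a)\qquad\text{and}\qquad\beta_S=\cl_\Pi(\{\exists S^-(0)\}).
\]

\begin{lemma}\label{lem:can}
A pair $(a,n)\in\ind(\A)\times\tem(\A)$ is a certain answer to $(\TO,\varkappa)$ iff $n\in\varkappa[a]$ in~$\can$.
\end{lemma}

\begin{proof}
One direction holds because $\can$ is a model. For the other, take any model of $(\TO,\A)$. We define a map $h$ from
$\can$ into it such that every beam and rod is contained in that of its image. Send each $a$ to its interpretation,
which is correct by Lemma~\ref{lem:sound}. Given $h(w)$ and a child $wS^n$, we have $n\in(\exists S)[h(w)]$. Let
$h(wS^n)$ be any $v$ with $n\in S[h(w),v]$. The rod of $(h(w),v)$ contains $\rod_S+n$. The beam of $v$ solves $\Pi$ and
contains $\exists S^-(n)$, so it contains $\beta_S+n$. Finally, every rod contains $\rod_\emptyset$. By monotonicity and
induction on $\varkappa$, we obtain $\varkappa[w]\subseteq\varkappa[h(w)]$ for all $w$.
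\end{proof}

\subsection{Formulas along Paths}

Below, $\varkappa[w]$ is evaluated in $\can$. A \emph{path} is a possibly empty sequence $\pi=S_1\dots S_l$ of live
roles. An \emph{$x$-formula} is an $\LZ$-formula whose unary predicates are interpreted by tame families $F(x)$.
By~\eqref{eq:families} and Corollary~\ref{cor:cl}, the conditions $t\in\beta_x(B)$, $t-s\in\beta_S(B)$ and
$t-s\in\rod_S(S')$ are expressed by $x$-formulas.

\begin{lemma}\label{lem:paths}
Suppose $\varkappa$ contains no universal role. For every path $\pi=S_1\dots S_l$, there is an $x$-formula
$\theta_{\pi,\varkappa}(s_1,\dots,s_l,t)$ such that, for all $\A$ and all elements $w=aS_1^{n_1}\dots S_l^{n_l}$
of~$\can$,
\[
\varkappa[w]=\{n\in\Z\mid\theta_{\pi,\varkappa}(n_1,\dots,n_l,n)\text{ holds for }x=a\}.
\]
In particular, the family $\varkappa[x]$ is tame.
\end{lemma}

\begin{proof}
The last claim follows from the case $l=0$ by Lemma~\ref{lem:tame}. We define the formulas by induction on $\varkappa$,
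for all paths at once. For a basic concept $B$, take $t\in\beta_x(B)$ if $l=0$, and $t-s_l\in\beta_{S_l}(B)$ otherwise.
For $\top$, $\sqcap$, $\sqcup$ and the temporal connectives, use their first-order definitions in the variable $t$.

Let $\varkappa=\exists S.\lambda$. By shift-invariance, $\rod_\emptyset(S)$ is $\emptyset$ or $\Z$, and it is not $\Z$
because $S$ is not universal. So, by~\eqref{eq:rods}, an $S$-neighbour of $w$ is a child of $w$, or its parent, or (if
$l=0$) a named individual. Accordingly, $\theta_{\pi,\varkappa}(\bar s,t)$ is the disjunction of
\begin{align}
&\exists s\,\bigl(\theta_{\pi,\exists S'}(\bar s,s)\ \land\ t-s\in\rod_{S'}(S)\ \land\
  \theta_{\pi S',\lambda}(\bar s,s,t)\bigr), &&\text{for all live }S',\label{eq:child}\\
&t-s_l\in\rod_{S_l^-}(S)\ \land\
  \theta_{S_1\dots S_{l-1},\lambda}(s_1,\dots,s_{l-1},t), &&\text{if }l>0,\label{eq:parent}\\
&t\in\textstyle\bigcup_y\bigl(\rod_{x,y}(S)\cap\lambda[y]\bigr), &&\text{if }l=0.\label{eq:named}
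\end{align}
The formula $\theta_{\pi,\exists S'}$ in~\eqref{eq:child} comes from the basis of the induction. The family
in~\eqref{eq:named} is tame by the induction hypothesis and Lemma~\ref{lem:tame}.
\end{proof}

\begin{example}
Take ontology~\eqref{eq:clinic} and its query, and write $P$ for $\nm{treatedBy}$. Then
$\rod_P(\nm{assignedTo})=\{-1\}$ and $\beta_P(\nm{Reports})=\{2\}$. For the empty path and $S'=P$,
disjunct~\eqref{eq:child} reads
\[
\exists s\,\bigl(s\in\beta_x(\exists P)\ \land\ t-s=-1\ \land\ \exists t'\,(t'>t\land t'-s=2)\bigr).
\]
The witnesses for $s$ and $t'$ may lie beyond $\max\A$. Lemma~\ref{lem:tame} has already accounted for this.
\end{example}

Lemmas~\ref{lem:can} and~\ref{lem:paths} are all that Theorem~B requires when no role inclusion has $\top$ on the left.

\subsection{Universal Roles}

A universal role lets the query inspect all of $\can$ at once.

\begin{lemma}\label{lem:universal}
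If $\lang\ne\FOL$ or $\T$ is core, then the conclusion of Lemma~\ref{lem:paths} holds for every $\varkappa$.
\end{lemma}

\begin{proof}
We add one case to the induction. If $S$ is universal, then $\exists S.\lambda$ has the timeline
$G_\lambda=\bigcup_{w\in\can}\lambda[w]$ at every element. So we can take $t\in G_\lambda$ for
$\theta_{\pi,\exists S.\lambda}$, once we know that $G_\lambda$ is a tame family (with no arguments).

Consider first the timelines $G_{\exists S'}$, for live $S'$. By the construction of $\can$, they form the least solution
of the links $X_{S'}+\beta_{S'}(\exists S'')\subseteq X_{S''}$ in which each $X_{S'}$ contains
$\bigcup_x\beta_x(\exists S')$. These links form an $\lang$-system. Indeed, there are no inclusions, and if $\lang=\FOL$,
then $\Pi$ is core and the sets $\beta_{S'}(\exists S'')$ are flat by Lemma~\ref{lem:flat}. Hence the $G_{\exists S'}$ are
tame by Corollary~\ref{cor:cl} and Lemma~\ref{lem:tame}.

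For a non-empty path $\pi=S_1\dots S_l$ and a tame family $F$, the timeline
\[
H_\pi(F)=\Bigl\{t\Bigm|\exists\bar s\,\Bigl(s_1\in F\ \land
\bigwedge_{1\le i<l}s_{i+1}-s_i\in\beta_{S_i}(\exists S_{i+1})\ \land\
\theta_{\pi,\lambda}(\bar s,t)\Bigr)\Bigr\}
\]
is a tame family in $x$. Let $d$ be the nesting depth of $\exists$ in $\lambda$. The named elements contribute
$\bigcup_x\lambda[x]$ to $G_\lambda$. The elements with a given path $\pi$ of length between $1$ and $d$ contribute
$\bigcup_xH_\pi(\beta_x(\exists S_1))$.

For a longer path, the construction of $\theta_{\pi,\lambda}$ makes at most $d$ nested steps~\eqref{eq:parent} towards the
root, and so never reaches the empty path. The formula therefore does not depend on $x$, and it coincides with the formula
for the last $d+1$ roles, written in the last $d+1$ variables. Also, an element of $\can$ ending in $S_1^{n}$ exists iff
$n\in G_{\exists S_1}$. So all the remaining elements together contribute the union of the $H_\pi(G_{\exists S_1})$ over the
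paths $\pi=S_1\dots S_{d+1}$. Thus $G_\lambda$ is a finite union of tame families.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Lemmas~\ref{lem:paths} and~\ref{lem:universal}, the family $\varkappa[x]$ is tame. Let $\varphi(x,t)$ be the formula given
by (t1). By Lemma~\ref{lem:can}, $\chi\lor\varphi(x,t)$ is an $\lang$-rewriting of $(\TO,\varkappa)$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Every $\FOL$-system is an $\FOE$-system. So an $\FOL$-ontology satisfies \eqref{eq:systems} with $\lang=\FOE$, and the proof of
Theorem~B yields an $\FOE$-rewriting. For the second claim, take the ontology
\[
A\sqsubseteq\exists P,\quad
\exists P^-\sqsubseteq\Box_FA_1,\quad
\exists P^-\sqsubseteq\Box_P\Box_PA_2,\quad
\Box_F\Box_F\Box_FA_1\sqcap A_2\sqsubseteq A,\quad
\top\sqsubseteq U,
\]
where $U$ is a role name. It belongs to both $\DL^\Box_{\horn/\core}$ and $\DL^\Box_{\horn/\horn^+}$. Let
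$\A_n=\{A_0(a,0),A(a,n)\}$, for $n\ge1$ and a fresh concept name $A_0$.

In any model, an element that is in $A$ at $m$ has a $P$-successor that is in $A$ at $m-2$. So $A$ is non-empty at
$n,n-2,n-4,\dots$. It is empty at all other instants in the following model. The elements are $u_0=a,u_1,u_2,\dots$, the role $U$
always holds of all pairs, $A_0[a]=\{0\}$,
\[
A[u_i]=P[u_i,u_{i+1}]=\{n-2i\},\quad
A_1[u_{i+1}]=(n-2i,\infty),\quad
A_2[u_{i+1}]=(-\infty,n-2i-2],
\]
and all other timelines of names are empty. Hence $(a,0)$ is a certain answer to $\exists U.A$ over $\A_n$ iff $n$ is even. The facts
of $\A_n$ are definable from the order of $\tem(\A_n)$. So an $\FOL$-rewriting would define the parity of the size of a finite linear
order, which first-order logic cannot do~\citep[Chapter~3]{Libkin04}.
\end{proof}

\section{Conclusions}

The rewritability results for temporal \DL{} follow from one closure property of tame families, one definability lemma in dimension
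one, and the semantics of the query in a forest-shaped model. The periodicity of that model is not needed: it is enough that each
subquery has finitely many exteriors on the named individuals, and composition provides this. As the temporal connectives entered only
through monotonicity and definability, Theorem~B and the part of Theorem~A about roles remain true if queries may use arbitrary monotone
$\LZ$-definable operations on timelines.

We have not revisited the lower bounds of \citet{JAIR22} or their results on the combined complexity of consistency. Two of their open
problems also mark the limits of the present argument.
\begin{description}
\item[(succinctness)] We prove that rewritings exist and give no bound on their size. Each use of Lemma~\ref{lem:tame} enumerates types,
so small rewritings will need a more economical form of that lemma.
\item[(Krom role inclusions)] Lemma~\ref{lem:sat} covers Krom systems, but the links~\eqref{eq:links} depend on the existence of least
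rods. A different projection is required when the role inclusions are not Horn.
\end{description}

\end{document}
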